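\documentclass[11pt,a4paper,oneside,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\mR}{\mathbf{R}}
\newcommand{\mC}{\mathbf{C}}
\newcommand{\abs}[1]{\lvert #1 \rvert}
\newcommand{\norm}[1]{\lVert #1 \rVert}
\newcommand{\br}[1]{\langle #1 \rangle}
\newcommand{\eps}{\varepsilon}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\tOm}{\tilde{\Omega}}
\newcommand{\re}{\mathrm{Re}}
\newcommand{\im}{\mathrm{Im}}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\numberwithin{equation}{section}

\title{Inverse problems with local data for a Dirac system}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that the smooth magnetic and electric potentials of a Dirac system in three dimensions are determined, up to gauge, by Cauchy data on an arbitrary nonempty open subset of the boundary. Inputs and observations are confined to the same set, and the potentials are not assumed to agree anywhere. The only hypothesis is that one electric potential has no zeros on the inaccessible part of the boundary. A counterexample shows that this hypothesis cannot be omitted, while for the MIT bag boundary condition it is not needed. The proof uses Carleman estimates to show that an operator transferring solutions of one system to the other is a differential operator.
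\end{abstract}

\maketitle

\section{Introduction}

We study the recovery of the coefficients of a Dirac system from measurements on a small piece of the boundary. The model for such questions is Calder\'on's problem \cite{calderon} of finding a conductivity from boundary voltages and currents. For smooth scalar conductivities in dimension $n \geq 3$, measured on the whole boundary, it was solved in \cite{su}.

For a long time, partial data results with $n \geq 3$ came with geometric restrictions. The Carleman estimate method of \cite{bu}, \cite{ksu} requires the input and observation sets to cover the boundary between them, and the reflection method of \cite{isakov} requires the inaccessible part to be flat or spherical. See also \cite{uw} for a recent result near the boundary in three dimensions. The restrictions were removed in the preprint \cite{oai1}, where a smooth Riemannian metric is recovered from one arbitrary boundary patch. That method was extended to connection Laplacians on rank two bundles in \cite{oai2} and to scalar Schr\"odinger potentials in \cite{cjlt}.

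Less is known for first order systems. For the Dirac system, uniqueness with full data is due to \cite{nt}, \cite{st1}. Salo and Tzou \cite{st2} proved a partial data result of the type in \cite{ksu}, and Maxwell's equations were treated in a similar geometry in \cite{cost}. Valero \cite{valero} considers Dirac operators with data on an arbitrary patch, under real analyticity assumptions. We know of no earlier result for smooth Dirac potentials and an arbitrary patch.

We now describe the problem. Let $\Omega \subseteq \mR^3$ be a bounded connected open set with $C^\infty$ boundary and outer unit normal $\nu$. Let $\sigma = (\sigma_1,\sigma_2,\sigma_3)$ be the Pauli matrices, let $D = -i\nabla$, and put
\begin{equation} \label{operator}
\cL_V = P(D) + V, \quad P(\xi) = \begin{pmatrix} 0 & \sigma \cdot \xi \\ \sigma \cdot \xi & 0 \end{pmatrix}, \quad V = P(A) + \begin{pmatrix} q_+ I_2 & 0 \\ 0 & q_- I_2 \end{pmatrix},
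\end{equation}
where $A \in C^\infty(\overline{\Omega};\mR^3)$ and $q_\pm \in C^\infty(\overline{\Omega};\mR)$. A $4$-vector $u$ is split into $2$-vectors $u_+$ and $u_-$. If $\Gamma \subseteq \partial\Omega$ is open and $\Gamma^c = \partial\Omega \smallsetminus \Gamma$, we consider the sets
\begin{align*}
C_V^\Gamma &= \{ (u_+|_{\partial\Omega}, u_-|_\Gamma) \,;\, \cL_V u = 0 \}, \\
C_V^{\Gamma,\mathrm{loc}} &= \{ u|_\Gamma \,;\, \cL_V u = 0, \ u_+ = 0 \text{ on } \Gamma^c \}, \\
C_V^{\Gamma,\mathrm{bag}} &= \{ u|_\Gamma \,;\, \cL_V u = 0, \ u_- = i(\sigma \cdot \nu) u_+ \text{ on } \Gamma^c \},
\end{align*}
with $u \in H^1(\Omega)^4$ throughout. The first set is the one used in \cite{st2}, and it determines the second. The third corresponds to the MIT bag condition on $\Gamma^c$. We call $V_1$ and $V_2$ \emph{gauge equivalent relative to $\Gamma$} if there is $g \in C^\infty(\overline{\Omega})$ with
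\begin{equation*}
\abs{g} = 1, \quad g|_\Gamma = 1, \quad A_2 = A_1 + i g^{-1} \nabla g, \quad q_{2,\pm} = q_{1,\pm}.
\end{equation*}
In this case $\nabla \times A_1 = \nabla \times A_2$, and the map $u \mapsto gu$ shows that the last two data sets are the same for $V_1$ and $V_2$. Our main result is the converse.

\begin{thm} \label{thm:main}
Let $\Gamma$ be any nonempty open subset of $\partial\Omega$, and assume that
\begin{equation} \label{hyp}
q_{1,-} \neq 0 \quad \text{and} \quad q_{2,-} \neq 0 \quad \text{at every point of } \Gamma^c.
\end{equation}
If $C_{V_1}^{\Gamma,\mathrm{loc}} = C_{V_2}^{\Gamma,\mathrm{loc}}$, and in particular if $C_{V_1}^\Gamma = C_{V_2}^\Gamma$, then $V_1$ and $V_2$ are gauge equivalent relative to $\Gamma$. Thus $\nabla \times A_1 = \nabla \times A_2$ and $q_{1,\pm} = q_{2,\pm}$ in $\Omega$.
\end{thm}

This contains \cite[Theorem 1.1]{st2}. There, besides \eqref{hyp}, it is assumed that $\Gamma$ is a neighborhood of a front face $\{ x \in \partial\Omega \,;\, (x-x_0) \cdot \nu \leq 0 \}$ with $x_0$ outside the convex hull of $\overline{\Omega}$, that inputs are available on all of $\partial\Omega$, that $\Omega$ is simply connected with connected boundary, and that $A$, $q_\pm$ and $\partial_\nu q_\pm$ agree on $\partial\Omega$ for the two systems. None of these assumptions is needed here.

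One would like to remove \eqref{hyp} as well. This can be done for the bag condition.

\begin{thm} \label{thm:bag}
Let $\Gamma$ be any nonempty open subset of $\partial\Omega$. If $C_{V_1}^{\Gamma,\mathrm{bag}} = C_{V_2}^{\Gamma,\mathrm{bag}}$, then $V_1$ and $V_2$ are gauge equivalent relative to $\Gamma$.
\end{thm}

In Theorem \ref{thm:main} it cannot be done, even if $\Gamma^c$ is an arbitrarily small cap and all the other assumptions of \cite{st2} are kept.

\begin{thm} \label{thm:counter}
Let $\Omega$ be the unit ball and let $-1 < b < 0$. Suppose that $A_1 = 0$ and that $q_{1,-} = 0$ for $x_3 < b$. Let $-1 < c < (b-1)/2$ and $\Gamma = \partial\Omega \cap \{ x_3 > c \}$. If $f \in C^\infty(\mR;\mR)$ is supported in $(-\infty,c]$ and $V_2$ is obtained from $V_1$ by adding $(1-\abs{x}^2)^2 f(x_3)$ to $q_{1,+}$, then $C_{V_1}^\Gamma = C_{V_2}^\Gamma$.
\end{thm}

We do not decide what happens when $q_-$ has zeros on $\Gamma^c$ but vanishes on no open subset of $\Omega$.

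The strategy for the uniqueness theorems comes from \cite{oai1}, \cite{oai2}. From those papers we take the idea of attaching a cap on which the two Green operators agree, continuing the Green kernel in both variables so as to transfer solutions of one equation to the other, and estimating the transfer on shrinking spheres by comparing operators which raise and lower the degree of spherical harmonics. Their theorems do not cover \eqref{operator}: eliminating $u_-$ gives a second order system which has a matrix potential and is singular at the zeros of $q_-$. No result from these papers is used below.

Our implementation differs in two respects. The transfer is localized by a maximum principle for its convex carriers, combined with the Kelvin transform. The estimate on spheres is then proved by an explicit commutator computation, and it is used without any normalization of the transfer to conclude that the transfer is a differential operator. This step applies to any two systems with principal part $-\Delta$.

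The paper is arranged as follows. In Section \ref{sec:identity} an integral identity gives the Taylor series of the potentials on $\Gamma$, and the data are converted into Green operators which agree in a ball. The transfer is constructed in Section \ref{sec:solutions}. Section \ref{sec:uniqueness} proves Theorems \ref{thm:main} and \ref{thm:bag}, assuming that the transfer is a differential operator. This fact is the main analytic point, and it is established in Section \ref{sec:carleman}. Theorem \ref{thm:counter} is proved in Section \ref{sec:counter}, which is independent of the rest.

\section{Integral identity} \label{sec:identity}

We write $(u|v) = \int v^* u \,dx$, and $\norm{u}_U$ for the norm in $L^2(U)$. Balls $B(x,r)$ are open, and $B_r = B(0,r)$. An operator is of \emph{Laplace type} if it has the form $-\Delta + W \cdot \nabla + W_0$ with smooth $4 \times 4$ matrix coefficients. Such operators have the unique continuation property, by the Carleman estimate \eqref{hormander} below. Since $\cL_V^2$ is of Laplace type, so does $\cL_V$. Extending by zero, one sees that an $H^1$ solution of $\cL_V u = 0$ which vanishes on an open piece of the boundary is zero.

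Theorems \ref{thm:main} and \ref{thm:bag} are proved together, and their hypotheses are in force in this section. \emph{The boundary condition} means $u_+ = 0$ for the first theorem and $u_- = i(\sigma \cdot \nu)u_+$ for the second. In both cases $v^* P(\nu) u = 0$ wherever $u$ and $v$ satisfy it. Let $\mathcal{X}_j$ be the space of $H^1(\Omega)$ solutions of $\cL_{V_j} u = 0$ satisfying the boundary condition on $\Gamma^c$.

\begin{lemma} \label{lemma:identity}
One has $((V_1-V_2)u_1|u_2) = 0$ for all $u_j \in \mathcal{X}_j$.
\end{lemma}
\begin{proof}
By Green's formula the left side equals $i\int_\Gamma u_2^* P(\nu) u_1 \,dS$. We may replace $u_1$ in this integral by an element of $\mathcal{X}_2$ with the same trace on $\Gamma$. The integral then vanishes, by the same formula with $V_1 = V_2$.
\end{proof}

To produce solutions we enlarge the domain. Let $\eta \in C_c^\infty(\Gamma)$ be small, nonnegative and not identically zero. For Theorem \ref{thm:main} we require that $\eta > 0$ at the zeros of $q_{1,-} q_{2,-}$ on $\partial\Omega$, which form a compact subset of $\Gamma$ by \eqref{hyp}. Put
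\begin{equation*}
\tOm = \Omega \cup \{ x + t\nu(x) \,;\, x \in \partial\Omega, \ 0 \leq t < \eta(x) \}, \qquad E = \tOm \smallsetminus \overline{\Omega}.
\end{equation*}
Fix $\gamma \in C^\infty(\mR^3)$ which is zero on $\overline{\Omega}$ and positive elsewhere.

\begin{lemma} \label{lemma:green}
Let $V$ be a smooth extension of $V_1$ or $V_2$ to the closure of $\tOm$, of the form \eqref{operator}, and let $\cL = \cL_V + i\gamma$. There is a bounded operator $G$ on $L^2(\tOm)^4$ with $\cL G = I$ and the following property. If $f$ has compact support in $\tOm$, then $Gf$ is the unique $H^1(\tOm)$ solution of $\cL u = f$ which satisfies the boundary condition on $\partial\tOm$.
\end{lemma}
\begin{proof}
For the bag condition, $P(D)$ is self-adjoint on the space of $H^1$ functions satisfying that condition \cite{obv}, and so has compact resolvent. We give $\cL$ this domain, and then it has index zero. For the condition $u_+ = 0$ we give $\cL$ the domain
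\begin{equation*}
\{ u \in H^1_0(\tOm)^2 \times L^2(\tOm)^2 \,;\, \sigma \cdot Du_- \in L^2 \} \subseteq H^1_{\mathrm{loc}}(\tOm)^4.
\end{equation*}
In both cases $\im(\cL u|u) = \int \gamma \abs{u}^2$. An element of the kernel therefore vanishes in $E$, and hence everywhere.

It remains to treat surjectivity and regularity for the condition $u_+ = 0$. The function $q_- + i\gamma$ has no zeros on $\partial\tOm$. Choose $\gamma_0 \in C_c^\infty(\tOm)$, $\gamma_0 \geq 0$, so that $m = q_- + i\gamma + i\gamma_0$ has no zeros at all. Eliminating $u_-$ from $(\cL + i\gamma_0)u = f$ gives a Dirichlet problem for $u_+$, with principal part $m^{-1}\Delta$ and right side in $H^{-1}$. This problem has index zero, and its kernel is trivial by the argument above. So $\cL + i\gamma_0$ is invertible. Multiplication by $\gamma_0$ is compact from the domain to $L^2$, so $\cL$ is invertible too. If $f = 0$ near $\partial\tOm$, the same elimination near $\partial\tOm$ shows that $u$ is smooth up to the boundary.
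\end{proof}

Let $t$ be the distance to $\partial\Omega$. By integrating along normals and cutting off, we find $p \in C^\infty(\overline{\Omega};\mR)$ with $p|_{\partial\Omega} = 0$ and $(A_1 - A_2 - \nabla p) \cdot \nabla t = 0$ near $\partial\Omega$. We replace $A_2$ by $A_2 + \nabla p$, which is a gauge transformation relative to $\Gamma$. The next lemma uses oscillating solutions in the manner of \cite{kv}.

\begin{lemma} \label{lemma:jets}
$V_1 - V_2$ vanishes to infinite order on $\Gamma$.
\end{lemma}
\begin{proof}
Suppose that $V_1 - V_2 = t^k W$ near $\Gamma$, with $k \geq 0$ and $W$ smooth. We show that $W(x_0) = 0$ for each $x_0 \in \Gamma$. We have $W = P(\alpha) + Q$, where $\alpha$ is real and tangential and $Q = \mathrm{diag}(w_+ I_2, w_- I_2)$. Choose a unit tangent vector $\xi \perp \alpha(x_0)$ and a real function $\theta$ on $\partial\Omega$ with gradient $\xi$ at $x_0$. Choose $\eta$ above with $\eta(x_0) > 0$.

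By Borel's lemma there is a smooth function $\Theta$ near $x_0$ with $\Theta = \theta$ and $\partial_t \Theta = i\abs{d\theta}$ on $\partial\Omega$, and with $\nabla\Theta \cdot \nabla\Theta = O(t^\infty)$. The transport equations for $\cL_{V_j}^2$ with this phase have principal part $\nabla\Theta \cdot \nabla$, so they too can be solved to infinite order in $t$. For $\chi \in C_c^\infty(\Gamma;\mR)$ supported near $x_0$ and $v_j \in \mC^4$, this gives amplitudes $a_j = \sum_{m=0}^{k+2} \tau^{-m} a_{j,m}$, supported near $x_0$, with
\begin{equation*}
a_{j,0}|_{\partial\Omega} = \chi v_j, \qquad \norm{\cL_{V_j}^2 (e^{i\tau\Theta} a_j)}_\Omega = O(\tau^{-k-2}) \quad \text{as } \tau \to \infty.
\end{equation*}
Here we used that $\im\,\Theta \geq t/2$ near $x_0$. Put $u_j^0 = \tau^{-1} \cL_{V_j}(e^{i\tau\Theta} a_j)$. Subtracting the solution from Lemma \ref{lemma:green} with source $1_\Omega \cL_{V_j} u_j^0$, we get $u_j \in \mathcal{X}_j$ with
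\begin{equation*}
u_j = e^{i\tau\Theta} (P(\nabla\Theta) a_{j,0} + O(\tau^{-1})) + O_{L^2}(\tau^{-k-3}).
\end{equation*}
Insert these in Lemma \ref{lemma:identity}, multiply by $\tau^{k+1}$, and let $\tau \to \infty$. With $\zeta = \nabla\Theta$ the result is
\begin{equation*}
\int_\Gamma \chi^2 \frac{k!}{(2\abs{d\theta})^{k+1}} \, v_2^* P(\bar{\zeta}) W P(\zeta) v_1 \,dS = 0.
\end{equation*}
So $P(\bar{\zeta}) W P(\zeta) = 0$ at $x_0$, where $\zeta = \xi - i\nu$ is orthogonal to $\alpha$. Put $Z = (\sigma \cdot \zeta)^* (\sigma \cdot \zeta) \neq 0$. The diagonal blocks of $P(\bar{\zeta}) W P(\zeta)$ are $w_\mp Z$ and the other two are $-(\sigma \cdot \alpha) Z$. Hence $w_\pm = 0$ and $\alpha = 0$ at $x_0$.
\end{proof}

By Lemma \ref{lemma:jets} we can choose smooth extensions of $V_1$ and $V_2$ which agree in $E$. Let $\cL_1, \cL_2$ and $G_1, G_2$ be the corresponding operators from Lemma \ref{lemma:green}.

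\begin{lemma} \label{lemma:cap}
If $f \in L^2$ has compact support in $E$, then $G_1 f = G_2 f$ in $E$.
\end{lemma}
\begin{proof}
The restriction of $u_1 = G_1 f$ to $\Omega$ lies in $\mathcal{X}_1$. Take $u_2 \in \mathcal{X}_2$ with the same trace on $\Gamma$. Since $\partial\Omega \cap \tOm \subseteq \Gamma$, the function $u = u_1 + 1_\Omega (u_2 - u_1)$ lies in $H^1(\tOm)^4$. It solves $\cL_2 u = f$ and satisfies the boundary condition on $\partial\tOm$. Thus $u = G_2 f$.
\end{proof}

\section{Construction of solutions} \label{sec:solutions}

We first recall two classical tools. Let $H$ be of Laplace type. Suppose that $\varphi$ is smooth and real near a compact set $K$, that $\nabla\varphi \neq 0$, and that the Hessian of $\varphi$ has positive trace on every two-plane containing $\nabla\varphi$. H\"ormander's Carleman estimate \cite[Section 8.3]{hormander}, applied to each component, states that for large $\tau$
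\begin{equation} \label{hormander}
\tau^{3/2} \norm{e^{\tau\varphi} u} + \tau^{1/2} \norm{e^{\tau\varphi} \nabla u} \leq C \norm{e^{\tau\varphi} Hu}, \qquad u \in C_c^\infty(K).
\end{equation}
By duality, $Hv = f$ can be solved in the interior of $K$ with $\norm{e^{-\tau\varphi} v} \leq C \norm{e^{-\tau\varphi} f}$. The weight $\abs{x}^{-1}$ gives the three ball inequality for solutions of $Hu = 0$,
\begin{equation*}
\norm{u}_{B_{R'}} \leq C \norm{u}_{B_R}^\theta \norm{u}_{B_{2R}}^{1-\theta}, \qquad R < R' < 2R,
\end{equation*}
where $\theta \in (0,1)$ can be taken to tend to $1$ as $R' \to R$.

Next let $L$ be a Dirac or Laplace type operator, let $U$ be a ball, and let $\cS(L,U)$ be the space of smooth solutions of $Lu = 0$ in $U$. By the Lax--Malgrange theorem \cite{lax}, \cite{malgrange}, $L$ maps $C^\infty(U)$ onto itself, and every $f \in \mathcal{E}'(U)$ which annihilates $\cS(L,U)$ has the form
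\begin{equation} \label{malgrange}
f = L^* v, \quad v \in \mathcal{E}'(U), \quad v = 0 \text{ in the unbounded component of } (\mathrm{supp}\,f)^c.
\end{equation}
This gives the \emph{Runge property}: $\cS(L,U)$ is dense in $\cS(L,U')$ for any ball $U' \subseteq U$. If $f$ is supported at a point $y$, then so is $v$, and the order of $f$ is the sum of the orders of $L$ and $v$. This gives the \emph{jet property}: the $1$-jets at $y$ of elements of $\cS(L,U)$ are arbitrary for Laplace type operators, and are subject only to $Lu(y) = 0$ for Dirac operators.

In the rest of this section we consider the following situation.
\begin{itemize}
\item[(G)] $\cL_1$ and $\cL_2$ have the form \eqref{operator}, with coefficients in $C_c^\infty(\mR^3)$ and with complex $q_\pm$ allowed. $G_1$ and $G_2$ are bounded on $L^2(\tOm)^4$, with $\cL_j G_j = I$, and $G_j \cL_j = I$ on $C_c^\infty(\tOm)^4$. There is a ball $B \Subset \tOm$ in which $\cL_1 = \cL_2$ and $G_1 f = G_2 f$ for all $f \in L^2(B)^4$.
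\end{itemize}
For open sets $U_0 \Subset U$, we call $\theta \in (0,1)$ an \emph{exponent} of $(U_0,U)$ if
\begin{equation*}
\norm{u}_{U_0} \leq C \norm{u}_{U \cap B}^\theta \norm{u}_U^{1-\theta}
\end{equation*}
for all solutions of $\cL_1^* u = 0$ and of $\cL_2 u = 0$ in $U$. If $U$ is connected and meets $B$, an exponent exists by a chain of balls. If $p \in \partial B$ and $U = B(p,\rho)$, then any $\theta < 1$ is an exponent of $(B(p,\rho'),U)$ for small enough $\rho'$. To see this, use the three ball inequality with an inner ball in $U \cap B$ having $p$ on its boundary.

The next lemma is a form of the continuation from a cross used in \cite{oai1}.

\begin{lemma} \label{lemma:cross}
Let $U, W \subseteq \tOm$ be disjoint, and let $(U_0,U)$ and $(W_0,W)$ have exponents with $\theta + \theta' > 1$. Assume that $W_0$ is connected and meets $B$. For each $f \in L^2(U_0)^4$ there is a unique solution $v = Kf$ of $\cL_2 v = 0$ in $W_0$ with $v = G_1 f$ in $W_0 \cap B$. Moreover $\norm{Kf}_{W_0} \leq C \norm{f}$.
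\end{lemma}
\begin{proof}
Let $\norm{f} = 1$ and $m \geq 0$. Every $L^2$ solution of $\cL_1^* u = 0$ in $U$ satisfies
\begin{equation*}
\abs{(u|f)} \leq C e^{(1-\theta)m} \norm{u}_{U \cap B} + C e^{-\theta m} \norm{u}_U.
\end{equation*}
By the Hahn--Banach theorem there are $f_m \in L^2(U \cap B)$ and $g_m \in L^2(U)$, with $\norm{f_m} \leq Ce^{(1-\theta)m}$ and $\norm{g_m} \leq Ce^{-\theta m}$, such that $f - f_m - g_m$ is orthogonal to all these solutions. Taking $u = G_1^* h$ with $h \in L^2(W)$ gives $G_1 f = G_1 f_m + G_1 g_m$ in $W$. Thus $v_m = G_2 f_m$ solves $\cL_2 v_m = 0$ in $W$, and
\begin{equation*}
\norm{v_m}_W \leq Ce^{(1-\theta)m}, \qquad \norm{v_m - G_1 f}_{W \cap B} \leq Ce^{-\theta m}.
\end{equation*}
It follows that $\norm{v_{m+1} - v_m}_{W_0} \leq Ce^{(1-\theta-\theta')m}$. The limit of $v_m$ is the required solution, and it is unique by unique continuation.
\end{proof}

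Let $H_1, H_2$ be of Laplace type, let $U$ be a ball and let $O$ be open. A \emph{transfer} is a linear map $T : \cS(H_1,U) \to \cS(H_2,O)$. We say that a compact set $K \subseteq U$ \emph{carries} $T$ at $y \in O$ if, for every open $\cV$ with $K \subseteq \cV \Subset U$, there are a neighborhood $N$ of $y$ and a constant $C$ with
\begin{equation*}
\norm{Tw}_N \leq C \norm{w}_{\cV}, \qquad w \in \cS(H_1,U).
\end{equation*}
By elliptic regularity any $C^m$ norm may be used on the left. If $K$ lies in a ball $U' \subseteq U$, the Runge property defines $Tw$ near $y$ for all $w \in \cS(H_1,U')$, and the estimates persist.

\begin{prop} \label{prop:transfer}
Assume (G), let $p \in \partial B$, and let $\eps_0 > 0$. Rotate coordinates so that the outer normal of $B$ at $p$ is $e_3$. Put $a = p - \eps e_3$ and $\hat{w}(z) = \abs{z}^{-1} w(a + \eps z/\abs{z}^2)$. If $\eps$ is small enough, this Kelvin transform turns the equations $\cL_j^2 w = 0$ into Laplace type equations $H_j \hat{w} = 0$ such that
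\begin{itemize}
\item[(T1)] the lower order coefficients of $H_j$ have $C^3$ norm at most $\eps_0$ on $\{ 1/4 \leq \abs{z} \leq 4 \}$.
\end{itemize}
There are $0 < \eps_1 \leq \eps_2 \leq \eps_0$, a neighborhood $O$ of $\{ \eps_1 \leq \abs{y} \leq 3/2 \}$, and a transfer $T : \cS(H_1,B_3) \to \cS(H_2,O)$ such that
\begin{itemize}
\item[(T2)] $\overline{B}_{5/2}$ carries $T$ at every point, and $\overline{B}_{\eps_2}$ carries $T$ where $\abs{y} = \eps_1$,
\item[(T3)] on $O \cap \{ \abs{y} > 1 \}$, $T$ is a first order differential operator with smooth coefficients.
\end{itemize}
More precisely, $T\hat{w} = \hat{v}$ where $\cL_2 v = 0$, and $v = \cL_1 w$ at points of $B$.
\end{prop}
\begin{proof}
We have $\Delta\hat{w} = \eps^2 \abs{z}^{-5} (\Delta w)(a + \eps z/\abs{z}^2)$, so the coefficients in (T1) are $O(\eps)$. Also $H_j = -\Delta$ near $z = 0$, since the potentials have compact support.

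Write $\mathcal{A}(\rho,\rho') = \{ \rho < \abs{x-p} < \rho' \}$. Fix $\rho_1$ smaller than the radius of $B$, with $B(p,4\rho_1) \subseteq \tOm$. If $\rho_2$ is small, Lemma \ref{lemma:cross} applies with
\begin{equation*}
U_0 = \mathcal{A}(2\rho_1,3\rho_1), \quad U = \mathcal{A}(\rho_1,4\rho_1), \quad W_0 = B(p,4\rho_2), \quad W = B(p,\rho_1),
\end{equation*}
and gives an operator $K_1$. If $\rho_3$ is then small, it applies with
\begin{equation*}
U_0 = B(p,2\rho_3), \quad U = B(p,\rho_2), \quad W_0 = \mathcal{A}(2\rho_2,3\rho_2), \quad W = \mathcal{A}(\rho_2,4\rho_2),
\end{equation*}
and gives $K_2$. Take $\eps < \rho_3/2$. Let $\chi_0, \chi_1, \chi_2$ be cutoff functions equal to $1$ near the closures of $B(a,2\eps/5)$, $B(p,2\rho_1)$, $B(p,\rho_3)$, and supported in $B(a,\eps/2)$, $B(p,3\rho_1)$, $B(p,2\rho_3)$, respectively.

If $\hat{w} \in \cS(H_1,B_3)$, then $u = \cL_1 w$ solves $\cL_1 u = 0$ for $\abs{x-a} > \eps/3$. Put $f_i = [\cL_1,\chi_i]u$, so that $(\chi_1 - \chi_i)u = G_1 f_1 - G_1 f_i$ for $i = 0,2$. Define
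\begin{equation*}
v = K_1 f_1 - G_2 f_0 \quad \text{in } B(p,4\rho_2) \smallsetminus \overline{B}(a,\eps/2).
\end{equation*}
Then $\cL_2 v = 0$, and $v = u$ at points of $B$. We set $T\hat{w} = \hat{v}$. The set $\{ \abs{z} > 1 \}$ corresponds to points of $B(a,\eps) \subseteq B$, so (T3) holds. The first part of (T2) is clear from the formula for $v$.

In $\mathcal{A}(2\rho_2,3\rho_2)$ we also have $v = K_1 f_1 - K_2 f_2$, because both sides are solutions which equal $u$ in $B$. This expression involves only the values of $w$ where $\abs{x-p} \geq \rho_3$. So the second part of (T2) holds with $\eps_1 = 2\eps/(5\rho_2)$ and $\eps_2 = 2\eps/\rho_3$.
\end{proof}

\section{Uniqueness proof} \label{sec:uniqueness}

Here we deduce Theorems \ref{thm:main} and \ref{thm:bag} from the following result, whose proof occupies the next section.

\begin{prop} \label{prop:local}
There is an absolute constant $\eps_0 > 0$ such that any transfer satisfying (T1)--(T3) coincides near $e_3$ with a first order differential operator with smooth coefficients.
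\end{prop}

\begin{lemma} \label{lemma:step}
If (G) holds, then $\nabla \times A_1 = \nabla \times A_2$ and $q_{1,\pm} = q_{2,\pm}$ near $\overline{B}$.
\end{lemma}
\begin{proof}
Let $p \in \partial B$. It corresponds to $z = e_3$ in Proposition \ref{prop:transfer}. By Proposition \ref{prop:local} and the Runge property, there are a ball $N \ni p$ and a first order operator $\mathcal{R}$ in $N$ such that
\begin{equation*}
\cL_2 \mathcal{R} w = 0 \text{ in } N, \quad \mathcal{R} w = \cL_1 w \text{ in } N \cap B, \qquad w \in \cS(\cL_1^2,N).
\end{equation*}
If $\cL_1 w = 0$, then $\mathcal{R} w = 0$ by unique continuation. The jet property gives $\mathcal{R} = g\cL_1$ for a smooth matrix $g$, with $g = I$ in $N \cap B$. Every $u \in \cS(\cL_1,N)$ has the form $\cL_1 w$, so $\cL_2(gu) = 0$ for all such $u$. By the jet property again, $\cL_2 g = g' \cL_1$ for some matrix $g'$. Writing $P_j = P(e_j)$, this means that
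\begin{equation} \label{intertwine}
P_j g = g' P_j, \qquad \sum_j P_j D_j g + V_2 g = g' V_1.
\end{equation}
The first relation shows that $g$ commutes with all $P_j P_k = \mathrm{diag}(\sigma_j\sigma_k,\sigma_j\sigma_k)$. So the four $2 \times 2$ blocks of $g$ are scalar, and
\begin{equation*}
g = \begin{pmatrix} g_1 I_2 & g_2 I_2 \\ g_3 I_2 & g_4 I_2 \end{pmatrix}, \qquad g' = \begin{pmatrix} g_4 I_2 & g_3 I_2 \\ g_2 I_2 & g_1 I_2 \end{pmatrix}.
\end{equation*}
Expand each block of the second relation in \eqref{intertwine} in the basis $I_2, \sigma_1, \sigma_2, \sigma_3$. The coefficients of the $\sigma_j$ give
\begin{equation*}
(D + A_2 - A_1) g_m = 0, \qquad m = 1,2,3,4.
\end{equation*}
A solution of this equation which vanishes at one point of $N$ vanishes in $N$. Hence $g_2 = g_3 = 0$, and $g_1 = g_4$ has no zeros. Therefore $A_1 - A_2 = g_1^{-1} D g_1$ has zero curl. The coefficients of $I_2$ now give $q_{1,\pm} = q_{2,\pm}$.
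\end{proof}

We return to the operators $\cL_j$ and $G_j$ of Section \ref{sec:identity}, with coefficients extended to $C_c^\infty(\mR^3)$. Call a ball $B \Subset \tOm$ \emph{good} if, for some real $\phi \in C_c^\infty(\mR^3)$, condition (G) holds with $\cL_2$ and $G_2$ replaced by $e^{-i\phi} \cL_2 e^{i\phi}$ and $G_2^\phi = e^{-i\phi} G_2 e^{i\phi}$. Balls with closure in $E$ are good by Lemma \ref{lemma:cap}, and a ball contained in a good ball is good.

\begin{lemma} \label{lemma:global}
One has $\nabla \times A_1 = \nabla \times A_2$ and $q_{1,\pm} = q_{2,\pm}$ in $\tOm$.
\end{lemma}
\begin{proof}
Let $B$ be good, and let $B' \Subset \tOm$ be a larger concentric ball in which these identities hold. We claim that $B'$ is good. Choose $\phi$ with $\nabla\phi = A_1 - A_2$ in $B'$, agreeing in $B$ with the function already given. If $f \in L^2(B)$, then $(G_1 - G_2^\phi)f$ solves $\cL_1 u = 0$ in $B'$ and vanishes in $B$, so it vanishes in $B'$. Hence if $h \in L^2(B')$, the function $(G_1 - G_2^\phi)^* h$ vanishes in $B$. It solves $\cL_1^* u = 0$ in $B'$, so it too vanishes in $B'$. This proves the claim.

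By Lemma \ref{lemma:step} the identities then hold in a ball larger than $B'$. It follows that every ball $B' \Subset \tOm$ concentric with $B$ is good. Thus the set of centers of good balls is nonempty, open and closed in the connected set $\tOm$.
\end{proof}

It remains to find a single valued gauge. Take a nonzero $u_1 \in \mathcal{X}_1$, for instance one from the proof of Lemma \ref{lemma:jets}, and $u_2 \in \mathcal{X}_2$ with the same trace on $\Gamma$. On the universal cover of $\overline{\Omega}$ we have $A_1 - A_2 = \nabla\phi$. Since $A_1 = A_2$ on $\Gamma$, we may assume that $\phi = 0$ on a lift of a small disk in $\Gamma$. Then $g = e^{i\phi}$ satisfies $u_2 = g u_1$, by unique continuation from that disk. As $u_1$ vanishes on no open subset of $\Omega$ or of $\Gamma$, the function $g$ is single valued on $\overline{\Omega}$ and equals $1$ on $\Gamma$. Theorems \ref{thm:main} and \ref{thm:bag} follow.

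\section{Carleman estimates} \label{sec:carleman}

This section proves Proposition \ref{prop:local}. We first use \eqref{hormander} to show that $T$ is carried at $y$ by the single point $y$. This still allows $T$ to have infinite order, which we exclude by a second Carleman estimate for functions with values in spherical harmonics. The first two lemmas hold for any transfer.

\begin{lemma} \label{lemma:intersection}
If each member of a nonempty family of compact convex sets carries $T$ at $y$, then so does the intersection of the family.
\end{lemma}
\begin{proof}
By compactness it is enough to consider two sets $K_1, K_2$. Let $\cV \supseteq K_1 \cap K_2$ be open, and choose convex neighborhoods $\cV_i \Subset U$ of $K_i$ with $\overline{\cV}_1 \cap \overline{\cV}_2 \subseteq \cV$. Let $N$ be a neighborhood of $y$ which works for both. If $h \in L^2(N)$ has norm one, the Hahn--Banach theorem gives $f_i \in L^2(\cV_i)$ with $\norm{f_i} \leq C$ and $(Tw|h) = (w|f_i)$.

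The complement of $\overline{\cV}_1 \cup \overline{\cV}_2$ is connected, since each of its points is the origin of a ray avoiding both sets. By \eqref{malgrange}, $f_1 - f_2 = H_1^* v$ with $v$ supported in this union, and $\norm{v}_{H^1} \leq C$ by \eqref{hormander}. Choose a smooth $\chi$ equal to $1$ near $\overline{\cV}_1 \smallsetminus \cV$ and to $0$ near $\overline{\cV}_2 \smallsetminus \cV$. Then
\begin{equation*}
f = f_1 - H_1^*(\chi v) = (1-\chi) f_1 + \chi f_2 - [H_1^*,\chi] v
\end{equation*}
vanishes outside $\cV$, has norm at most $C$, and satisfies $(Tw|h) = (w|f)$.
\end{proof}

The following maximum principle plays the role of Hartogs' lemma in complex analysis.

\begin{lemma} \label{lemma:maximum}
Let $N \Subset O$ be open, and let a closed ball $K$ carry $T$ at each point of $\overline{N}$. Fix $\omega \in S^2$ and put $K(c) = K \cap \{ \omega \cdot x \leq c \}$. Let $\psi$ be smooth near $\overline{N}$ with $\nabla\psi \neq 0$, and suppose that its Hessian has nonpositive trace on every two-plane. If $K(\psi(y))$ carries $T$ at $y$ for all $y \in \partial N$, then the same is true for all $y \in N$.
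\end{lemma}
\begin{proof}
Fix $y_0 \in N$ and a neighborhood $\cV$ of $K(\psi(y_0))$. Subtract $\psi(y_0)$ from $\omega \cdot x$ and from $\psi$, and call the resulting functions $\varphi$ and $\psi$. Choose $\eps > 0$ and a ball $U'$ with $K \subseteq U' \Subset U$ and $\overline{U'} \cap \{ \varphi \leq 7\eps \} \subseteq \cV$. For small $\eps' > 0$ the functions $\tilde{\varphi} = \varphi + \eps'\abs{x}^2$ and $\tilde{\psi} = \psi - \eps'\abs{y}^2$ are within $\eps$ of $\varphi$ and $\psi$, and \eqref{hormander} holds for the weights $\tilde{\varphi}$ and $-\tilde{\psi}$.

Let $v \in \cS(H_1,U')$ satisfy $\norm{e^{-\tau\tilde{\varphi}} v}_{U'} \leq 1$. By hypothesis, each $y_1 \in \partial N$ has a neighborhood on which
\begin{equation*}
\abs{Tv} + \abs{\nabla Tv} \leq C \norm{v}_{U' \cap \{ \varphi < \psi(y_1) + \eps \}} \leq C e^{\tau(\psi(y_1) + 2\eps)} \leq C e^{\tau(\tilde{\psi} + 4\eps)}.
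\end{equation*}
Cover $\partial N$ by finitely many of these neighborhoods. Apply \eqref{hormander} with weight $-\tilde{\psi}$ to $\chi Tv$, where $\chi \in C_c^\infty(N)$ equals $1$ near $y_0$ and $\nabla\chi$ is supported in their union. On a fixed neighborhood $N'$ of $y_0$ in which $\tilde{\psi} \leq \eps$, we obtain for large $\tau$
\begin{equation} \label{growth}
\norm{Tv}_{N'} \leq C e^{5\eps\tau} \norm{e^{-\tau\tilde{\varphi}} v}_{U'}.
\end{equation}

Now let $w \in \cS(H_1,U)$. Take a smooth $\chi_1$ equal to $1$ for $\varphi \leq 6\eps$ and to $0$ for $\varphi \geq 7\eps$. For integers $\tau \geq \tau_0$, solve $H_1 v_\tau = [H_1,\chi_1] w$ in $U'$ with
\begin{equation*}
\norm{e^{-\tau\tilde{\varphi}} v_\tau}_{U'} \leq C \norm{e^{-\tau\tilde{\varphi}} [H_1,\chi_1] w}_{U'} \leq C e^{-6\eps\tau} \norm{w}_{\cV}.
\end{equation*}
Then $w_\tau = \chi_1 w - v_\tau$ lies in $\cS(H_1,U')$, and \eqref{growth} gives
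\begin{equation*}
\norm{T(w_{\tau+1} - w_\tau)}_{N'} \leq C e^{-\eps\tau} \norm{w}_{\cV}, \qquad \norm{T(w - w_\tau)}_{N'} \leq C_w e^{-\eps\tau}.
\end{equation*}
Also $\norm{Tw_{\tau_0}}_{N'} \leq C \norm{w}_{\cV}$. Summing over $\tau$ yields $\norm{Tw}_{N'} \leq C \norm{w}_{\cV}$.
\end{proof}

From now on $T$ satisfies (T1)--(T3). Apply Lemma \ref{lemma:maximum} with $K = \overline{B}_{5/2}$, $N = \{ \eps_1 < \abs{y} < 3/2 \}$ and $\psi = \omega \cdot y + 2\eps_2$. The hypothesis on $\partial N$ follows from (T2) and (T3). Intersecting over $\omega$, we find that $\overline{B}(y,2\eps_2)$ carries $T$ at each $y \in N$. Let $\delta(y)$ be the least radius such that $\overline{B}(y,\delta(y))$ carries $T$ at $y$. By the definition of carriers $\delta$ is upper semicontinuous, and
\begin{equation} \label{range}
\delta \leq 2\eps_0, \qquad \delta(y) = 0 \text{ if } \abs{y} > 1.
\end{equation}

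\begin{lemma} \label{lemma:contact}
There is an absolute constant $C_0$ with the following property. Let $\lambda \geq 10$, let $r(y)$ be a positive multiple of $e^{-\lambda y_3 - \abs{y}^2}$, and let $1/2 \leq \abs{y_0} \leq 1$. If $C_0 \lambda^3 r(y_0) \leq 1$ and $\delta \leq r$ near $y_0$, then $\delta(y_0) < r(y_0)$.
\end{lemma}
\begin{proof}
Put $\beta = \lambda e_3 + 2y_0$ and $\hat{\beta} = \beta/\abs{\beta}$, and use the coordinates $x = \abs{\beta}(y - y_0)$. Then $T$ is carried at points $x$ near $0$ by $\overline{B}(x,\varrho(x))$, where
\begin{equation*}
\varrho(x) = \varrho_0 e^{-\hat{\beta} \cdot x - \mu\abs{x}^2}, \qquad \varrho_0 = \abs{\beta} r(y_0), \qquad \mu = \abs{\beta}^{-2}.
\end{equation*}
Note that $\varrho_0 \leq 2\mu/C_0$. Let $z = \kappa(x) = (x - 2\hat{\beta})/\abs{x - 2\hat{\beta}}^2$ and $z_0 = \kappa(0)$. Apply the corresponding Kelvin transform to both $w$ and $Tw$. This gives a transfer between Laplace type systems, defined on solutions in the ball $\kappa(B(0,3\varrho_0))$. At $z$ near $z_0$ it is carried by the ball $\kappa(\overline{B}(x,\varrho(x)))$, which lies in $K = \kappa(\overline{B}(0,2\varrho_0))$ and has support function
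\begin{equation*}
\psi_\omega(z) = \frac{\omega \cdot z + \varrho\abs{z}^2}{1 - \varrho^2\abs{z}^2} = \omega \cdot z + \varrho\abs{z}^2 + O(\varrho_0^2).
\end{equation*}
The error is $O(\varrho_0^2)$ in $C^2$ near $z_0$. The center of inversion was chosen so that
\begin{equation*}
\log(\varrho\abs{z}^2) = \log(\varrho_0/4) - (\mu + \tfrac{1}{4})\abs{x}^2 + \tfrac{1}{2}(\hat{\beta} \cdot x)^2 + O(\abs{x}^3).
\end{equation*}
Thus $\varrho\abs{z}^2$ has a critical point at $x = 0$, where its Hessian in $x$ has trace at most $-\mu\varrho_0$ on every two-plane. Since $\kappa$ is conformal with factor $1/4$ at $0$, the bound in $z$ is $-16\mu\varrho_0$. So if $C_0$ is large, $\nabla\psi_\omega(z_0) \neq 0$ and the Hessian of $\psi_\omega$ at $z_0$ has negative trace on every two-plane.

Lemma \ref{lemma:maximum} now applies in a small ball $B(z_0,\rho)$ to $\psi_\omega + \eps(\abs{z-z_0}^2 - \rho^2)$, with $\eps > 0$ small. It shows that for every $\omega$ the transfer is carried at $z_0$ by $K \cap \{ \omega \cdot z \leq c_\omega \}$ for some $c_\omega < \psi_\omega(z_0)$. The intersection of these sets is a compact subset of the open ball $\kappa(B(0,\varrho_0))$. The claim follows from Lemma \ref{lemma:intersection}.
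\end{proof}

\begin{lemma} \label{lemma:zero}
If $\eps_0$ is small enough, then $\delta(y) = 0$ for $y_3 \geq 0.6$.
\end{lemma}
\begin{proof}
Suppose that $\delta \leq m$ for $y_3 \geq h$, where $h \geq 1/2$ and $0 < m \leq 2\eps_0$. Put $\lambda = m^{-1/4}$. The function $\delta(y) e^{\lambda y_3 + \abs{y}^2}$ attains its maximum over $\{ y_3 \geq h, \abs{y} \leq 5/4 \}$. If the maximum is positive, it occurs at a point with $\abs{y} \leq 1$ by \eqref{range}, and with $y_3 = h$ by Lemma \ref{lemma:contact}. Hence $\delta(y) \leq m e^{1 - \lambda(y_3 - h)}$, and so $\delta \leq m/e$ for $y_3 \geq h + 2m^{1/4}$. Iterate, starting from $h = 1/2$ and $m = 2\eps_0$. The total increase in $h$ is at most $10(2\eps_0)^{1/4}$.
\end{proof}

We turn to the second Carleman estimate. It corresponds to the angular estimate of \cite{oai1}, and is related to the comparison of raising and lowering operators in tensor tomography \cite{psu}.

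Let $\mathcal{H}_\ell$ be the space of harmonic polynomials on $\mR^3$ homogeneous of degree $\ell$, with the Fischer norm $\abs{\sum p_\alpha x^\alpha}^2 = \sum \alpha! \abs{p_\alpha}^2$. Let $\mathcal{H}$ be the Hilbert sum of these spaces, and let $\cN$ act as $\ell$ on $\mathcal{H}_\ell$. The operators $a_j = \partial/\partial x_j$ have adjoints
\begin{equation*}
c_j p = x_j p - (2\ell+1)^{-1} \abs{x}^2 a_j p, \qquad p \in \mathcal{H}_\ell.
\end{equation*}
The $c_j$ commute, $\sum c_j^2 = 0$ and $\sum c_j a_j = \cN$. Differentiating $c_j p$ and taking the harmonic part gives
\begin{equation} \label{ccr}
(2\ell+1) a_m c_j = (2\ell+1)(\delta_{jm} + c_j a_m) - 2 c_m a_j \quad \text{on } \mathcal{H}_\ell.
\end{equation}
In particular $(\ell+2)\abs{p}^2 \leq \sum \abs{c_j p}^2 \leq (\ell+3)\abs{p}^2$. Put $b_j = \sqrt{2\ell+1}\, c_j$ on $\mathcal{H}_\ell$.

For $\lambda \geq 10$ and $s_0 \in \mR$, define
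\begin{gather*}
s(y) = s_0 + \lambda y_3 + \abs{y}^2, \qquad r = e^{-s}, \qquad \psi = -2s + 2\abs{y}^2, \\
X_j = \partial_j - (\partial_j s)\cN - \partial_j\psi, \qquad Y_j = e^s b_j, \qquad \mathcal{P} = \sum_j (X_j + Y_j)^2.
\end{gather*}
Here $\partial_j = \partial/\partial y_j$, and $\psi$ is an affine function. The operators act on smooth functions of $y$ with values in $\mathcal{H}^\infty = \bigcap_m \mathrm{Dom}(\cN^m)$. Below $\norm{\,\cdot\,}$ is the norm of $L^2(\mR^3;\mathcal{H})$.

\begin{lemma} \label{lemma:carleman}
There are absolute constants $C_1, C$ such that
\begin{equation*}
\norm{r^{-1}(\cN+1)u} + \norm{\nabla u} \leq C \norm{\mathcal{P} u}
\end{equation*}
whenever $u \in C_c^\infty(B_2;\mathcal{H}^\infty)$ and $C_1 \lambda^3 r \leq 1$ on the support of $u$.
\end{lemma}
\begin{proof}
On $\mathcal{H}_\ell$ we have $X_j = \partial_j - \partial_j\phi_\ell$, where $\phi_\ell = \ell s + \psi$ has Hessian $2\ell I$. One checks that
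\begin{equation} \label{commutators}
[X_j,Y_m] = 0, \qquad [X_j^*,X_m] = 4\delta_{jm}\cN, \qquad [Y_j^*,X_m] = -2(\partial_m s) Y_j^*.
\end{equation}
Since $\sum Y_j^2 = 0$, we have $\mathcal{P} = X^2 + 2S$ with $X^2 = \sum X_j^2$ and $S = Y \cdot X$. Put $\tilde{S} = S^* - 2Y^* \cdot \nabla s$. Subtracting $\norm{(X^{*2} + 2\tilde{S})u}^2$ from $\norm{\mathcal{P}u}^2$ gives
\begin{equation} \label{expansion}
\norm{\mathcal{P}u}^2 \geq 4I + (\norm{X^2 u}^2 - \norm{X^{*2} u}^2) + 4R,
\end{equation}
where $I = \norm{Su}^2 - \norm{\tilde{S}u}^2$ and $R = \re(X^2 u|Su) - \re(X^{*2}u|\tilde{S}u)$. Let $u_\ell$ be the component of $u$ in $\mathcal{H}_\ell$. The usual commutator computation for a quadratic weight shows that
\begin{equation*}
\norm{X^2 u_\ell}^2 - \norm{X^{*2} u_\ell}^2 = 16\ell \left( \norm{\nabla u_\ell}^2 + \norm{u_\ell \nabla\phi_\ell}^2 \right) \geq 0.
\end{equation*}
It remains to bound $I$ from below and $\abs{R}$ from above.

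\emph{The term $I$.} We have $I = \sum I_\ell$, where $I_\ell$ is the contribution of $u_\ell$. Fix $\ell$ and put
\begin{equation*}
v = e^s u_\ell, \qquad Z_j = \partial_j - \partial_j\phi_{\ell+1}, \qquad g_j = Z_j^* v.
\end{equation*}
The operator $\tilde{S}$ was chosen so that
\begin{equation*}
I_\ell = (2\ell+1)\norm{c \cdot Zv}^2 - (2\ell-1)\norm{a \cdot g}^2.
\end{equation*}
Since $[Z_m^*,Z_j] = 4(\ell+1)\delta_{jm}$, we have
\begin{equation*}
\norm{c \cdot Zv}^2 = \sum_{j,m} (a_m c_j g_m | g_j) + 4(\ell+1)\sum_j \norm{c_j v}^2.
\end{equation*}
Using \eqref{ccr} and writing $\Xi = \sum_{j,m} (a_j g_m | a_m g_j)$, we obtain
\begin{equation} \label{mainterm}
I_\ell \geq (2\ell+1)\norm{g}^2 + 2\norm{a \cdot g}^2 - 2\Xi + 4(\ell+1)^3 \norm{v}^2.
\end{equation}
We estimate $\Xi$ in two ways. First, $\Xi \leq \sum_{j,m} \norm{a_j g_m}^2 = \ell\norm{g}^2$, so that
\begin{equation} \label{lower1}
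I_\ell \geq \norm{g}^2 + 4(\ell+1)^3\norm{v}^2.
\end{equation}
Second, commuting $Z_j$ and $Z_m^*$ back gives
\begin{equation*}
\Xi = \norm{a \cdot Zv}^2 - 4\ell(\ell+1)\norm{v}^2 \leq \norm{a \cdot Zv}^2.
\end{equation*}
Here $Zv = -g - 2v\nabla\phi_{\ell+1}$ and $\abs{\nabla\phi_{\ell+1}} \leq 4\lambda(\ell+1)$. Also $\abs{a \cdot g} \leq \sqrt{3\ell}\,\abs{g}$ for any triple $g$ in $\mathcal{H}_\ell$. Thus
\begin{equation*}
2\Xi - 2\norm{a \cdot g}^2 \leq (\ell+1)\norm{g}^2 + C\lambda^2(\ell+1)^3\norm{v}^2.
\end{equation*}
Together with \eqref{mainterm} and \eqref{lower1}, this gives $(\ell+1)\norm{g}^2 \leq C\lambda^2 I_\ell$. If we put $F_\ell = \abs{\nabla u_\ell} + \lambda(\ell+1)\abs{u_\ell}$, it follows that
\begin{equation} \label{lower2}
J := \sum_\ell (\ell+1) \int e^{2s} F_\ell^2 \,dy \leq C\lambda^2 I.
\end{equation}

\emph{The term $R$.} By \eqref{commutators}, $R_m := [S^*,X_m] = 4Y_m^*\cN - 2(\partial_m s)S^*$. We have
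\begin{align*}
R &= \re([S^*,X^2]u|u) + 2\re(X^{*2}u|(Y^* \cdot \nabla s)u) \\
&= \re \sum_m \Big[ (X_m u|R_m^* u) + (R_m u|X_m^* u) + 2(X_m^* u|X_m(Y^* \cdot \nabla s)u) \Big].
\end{align*}
Now $\abs{X_m u_\ell} + \abs{X_m^* u_\ell} \leq CF_\ell$. Each of $R_m$, $R_m^*$ and $X_m(Y^* \cdot \nabla s)$ changes the degree by one, and maps $u_\ell$ to a function bounded by $C\lambda e^s(\ell+1)F_\ell$. Therefore
\begin{equation*}
\abs{R} \leq C\lambda(\sup r) J \leq C\lambda^3(\sup r) I,
\end{equation*}
the supremum being over the support of $u$. If $C_1$ is large, then \eqref{expansion} gives $\norm{\mathcal{P}u}^2 \geq I$. The lemma follows from \eqref{lower1} and from $\norm{\nabla u}^2 \leq (\sup r)^2 J$.
\end{proof}

To apply this to $T$, identify $\sum p_\ell \in \mathcal{H}$ with the function $\sum \sqrt{(2\ell-1)!!}\, p_\ell$ on $S^2$, where $(-1)!! = 1$. Since $\abs{p_\ell}^2$ is $(2\ell+1)!!$ times the mean square of $p_\ell$ on $S^2$, this identifies $\mathcal{H}$ with $H^{1/2}(S^2)$. The operator $\cN$ becomes the Dirichlet-to-Neumann map of $\Delta$, and $b_j^*$ becomes the operator which takes the harmonic extension, differentiates it in $x_j$, and restricts to $S^2$. Vector and matrix valued functions are treated componentwise.

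Let $O' = \{ y_3 > h, \abs{y} < 5/4 \}$ with $h \geq 0.7$, and assume that $C_1\lambda^3 r \leq 1$ on $O'$, with $C_1$ large. For $w \in \cS(H_1,B_3)$ and $y \in O'$ put
\begin{equation*}
f_w(y)(\theta) = w(y + r(y)\theta), \qquad \theta \in S^2.
\end{equation*}
By (T1), the Dirichlet problems for $H_1$ and $H_1^*$ in $B(y,r(y))$ are uniquely solvable. For fixed $y$ the traces $f_w(y)$ are dense in $H^{1/2}$. Indeed, by \eqref{malgrange} a functional annihilating them equals $H_1^* v$, where $v \in H^1_0(B(y,r))$ solves the homogeneous adjoint problem, so $v = 0$.

By Lemma \ref{lemma:zero}, $T$ is defined near $y$ on solutions in $B(y,r/2)$. Applying $T$ to the Poisson kernel of $B(y,r(y))$, which is smooth in the interior and depends smoothly on $y$, we obtain a matrix valued $k \in C^\infty(O';\mathcal{H}^\infty)$ with
\begin{equation*}
Tw(y) = \br{f_w(y),k(y)}_{\mathcal{H}}.
\end{equation*}

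\begin{lemma} \label{lemma:density}
Let $\eps_0$ be small enough and let $\chi \in C_c^\infty(O';\mR)$. If $\mathcal{M}(y)$ is the least constant such that $\abs{([H_2,\chi]Tw)(y)} \leq \mathcal{M}(y) \abs{f_w(y)}_{\mathcal{H}}$ for all $w$, then
\begin{equation*}
\int r^2 \chi^2 \abs{k}^2 \,dy \leq C \int r^4 \mathcal{M}^2 \,dy.
\end{equation*}
\end{lemma}
\begin{proof}
Write $H_1 = -\Delta + W \cdot \nabla + W_0$. The function $v(x) = w(y + rx)$ solves $\Delta v = rW \cdot \nabla v + r^2 W_0 v$ in $B_1$, with coefficients evaluated at $y + rx$. Write the Dirichlet-to-Neumann map of this equation as $\cN + r\mathcal{E}(y)$. If $v$ has boundary value $f$ and $\tilde{v}$ is harmonic with boundary value $\tilde{f}$, then
\begin{equation*}
\int_{S^2} (\mathcal{E}f) \tilde{f} \,dS = \int_{B_1} (W \cdot \nabla v + rW_0 v) \tilde{v} \,dx.
\end{equation*}
The Poisson operators map $H^{1/2}$ to $H^1$ and $H^{-1/2}$ to $L^2$. So $\mathcal{E}$ has norm $O(\eps_0)$ on $H^{1/2}$ and, after one integration by parts, on $H^{-1/2}$. The same holds for $\nabla_y \mathcal{E}$, by (T1) and $\abs{\nabla r} \leq 1$.

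The chain rule gives
\begin{equation*}
\partial_j f_w = (Y_j^* - (\partial_j s)\cN + E_j) f_w, \qquad E_j = (\theta_j + \partial_j r)\mathcal{E}.
\end{equation*}
The first two derivatives of $r$ are bounded. By the bounds just proved, $E_j^*$, $\nabla_y E_j^*$ and $(\cN+1)E_j^*(\cN+1)^{-1}$ have norm $O(\eps_0)$ on $\mathcal{H}$. For any $u \in C_c^\infty(O';\mathcal{H}^\infty)$ we have
\begin{equation*}
\partial_j \br{f_w, e^{-\psi}u} = \br{f_w, e^{-\psi}(X_j + Y_j + E_j^*)u}.
\end{equation*}
Using this twice, and using $\abs{\nabla s} + \abs{\nabla\psi} \leq r^{-1}$ and (T1) for $H_2$, we obtain
\begin{gather*}
H_2 \br{f_w, e^{-\psi}u} = \br{f_w, e^{-\psi}(-\mathcal{P}u + \mathcal{Q}u)}, \\
\abs{\mathcal{Q}u} \leq C\eps_0 (\abs{\nabla u} + r^{-1}\abs{(\cN+1)u}).
\end{gather*}
If $\eps_0$ is small, Lemma \ref{lemma:carleman} gives $\norm{r^{-1}u} \leq C\norm{\mathcal{P}u - \mathcal{Q}u}$. Take $u = e^\psi \chi k$. Then $H_2\br{f_w, e^{-\psi}u} = [H_2,\chi]Tw$, so $\abs{\mathcal{P}u - \mathcal{Q}u} \leq Ce^\psi \mathcal{M}$ by the density of the traces. Finally, $e^\psi = r^2 e^{2\abs{y}^2}$ is comparable to $r^2$.
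\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:local}]
For small $d_0 > 0$ and $h_0 = 0.7$, define
\begin{equation*}
d_{i+1} = d_i^2, \qquad \lambda_i = d_i^{-1/4}, \qquad h_{i+1} = h_i + \lambda_i^{-1}\log(1000/d_i).
\end{equation*}
If $d_0$ is small enough, then $h_i \leq 0.8$ for all $i$. Consider the strips
\begin{equation*}
\Sigma_i = \{ h_i \leq y_3 \leq h_i + \lambda_i^{-1}, \ \abs{y} \leq 5/4 \}.
\end{equation*}
Let $M_i$ be the least constant with $\abs{Tw(y)} \leq M_i \sup_{B(y,d_i)}\abs{w}$ for all $y \in \Sigma_i$ and all $w$. It is finite by Lemma \ref{lemma:zero} and compactness. Constants below may depend on $T$, but not on $i$ or $d_0$.

We apply Lemma \ref{lemma:density} with $h = h_i$ and with the radius function
\begin{equation*}
r_i(y) = 100 d_i \, e^{-\lambda_i(y_3 - h_i) - \abs{y}^2},
\end{equation*}
which satisfies $\lambda_i^3 r_i \leq 100 d_i^{1/4}$ for $y_3 \geq h_i$. Let $k_i$ be the corresponding density. We use the cutoff $\chi = \chi_1(\lambda_i(y_3 - h_i))\chi_2(\abs{y})$, where $\chi_1$ rises from $0$ to $1$ on $[1/3,2/3]$ and $\chi_2$ falls from $1$ to $0$ on $[1.1,1.2]$.

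Let $y$ lie in the support of $\nabla\chi$, and let $\abs{f_w(y)}_{\mathcal{H}} \leq 1$. Then $\abs{\partial^\alpha w} \leq C_\alpha r_i^{-\abs{\alpha}}$ in $B(y,r_i/2)$. If $\lambda_i(y_3 - h_i) \leq 2/3$, then $B(y,d_i) \subseteq \Sigma_i$ and $4d_i \leq r_i \leq 100d_i$. So $\abs{Tw} \leq CM_i$ in $B(y,d_i)$, and interior estimates give $\abs{\nabla Tw(y)} \leq CM_i/d_i$. Thus $r_i^2 \mathcal{M}(y) \leq CM_i$. At the other points $\abs{y} \geq 1.1$, and $r_i^2\mathcal{M}(y) \leq C$ by (T3). Hence
\begin{equation} \label{densitybound}
\int r_i^2 \chi^2 \abs{k_i}^2 \,dy \leq C(1 + M_i)^2.
\end{equation}

Let $y_0 \in \Sigma_{i+1}$ with $\abs{y_0} \leq 1.05$. In the ball $B' = B(y_0,d_{i+1}/4)$ we have $\chi = 1$ and $d_{i+1}/C \leq r_i \leq d_{i+1}/4$. For $y \in B'$, interior estimates give $\abs{f_w(y)}_{\mathcal{H}} \leq C\sup_{B(y_0,d_{i+1})}\abs{w}$. By interior estimates for $Tw$ and by \eqref{densitybound},
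\begin{equation*}
\abs{Tw(y_0)} \leq Cd_{i+1}^{-3/2}\norm{Tw}_{B'} \leq Cd_{i+1}^{-5/2}(1 + M_i)\sup_{B(y_0,d_{i+1})}\abs{w}.
\end{equation*}
The final bound also holds if $\abs{y_0} > 1.05$, by (T3). So for small $d_0$ we have $1 + M_{i+1} \leq d_{i+1}^{-3}(1 + M_i)$, and by induction $1 + M_i \leq (1 + M_0)d_i^{-6}$.

On the set $O_* = \{ y_3 > 0.9, \abs{y} < 1.1 \}$ we have $\chi = 1$ and $r_i \leq e^{-\lambda_i/10}$. Therefore \eqref{densitybound} gives
\begin{equation*}
\sum_i \int_{O_*} r_i^3\abs{k_i}^2 \,dy \leq C(1 + M_0)^2 \sum_i d_i^{-12}e^{-\lambda_i/10} < \infty.
\end{equation*}
For almost every $y \in O_*$ it follows that $r_i^{3/2}\abs{k_i(y)} \to 0$. If $w$ and $\nabla w$ vanish at such a point, then $\abs{f_w(y)}_{\mathcal{H}} = O(r_i^2)$, and so $Tw(y) = 0$.

By the jet property there are solutions $w_1,\dots,w_{16}$ whose $1$-jets form a basis at every point near $e_3$. Write the $1$-jet of $w$ at $y$ in this basis, with coefficients $\alpha_m(y)$. Each $\alpha_m$ is a smooth first order differential operator applied to $w$. We have shown that $Tw = \sum \alpha_m Tw_m$ almost everywhere near $e_3$, and by continuity this holds everywhere near $e_3$.
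\end{proof}

\section{Nonuniqueness} \label{sec:counter}

The example is based on the fact that reflections preserve solutions of $\sigma \cdot Du = 0$.

\begin{proof}[Proof of Theorem \ref{thm:counter}]
Let $u \in H^1(\Omega)^4$ solve $\cL_{V_1}u = 0$. Then $\sigma \cdot Du_+ = 0$ in $\Omega_b = \Omega \cap \{ x_3 < b \}$. Put $q = (1 - \abs{x}^2)^2 f(x_3)$. It is enough to find $w \in H^1(\Omega)^2$ with
\begin{equation} \label{correction}
\sigma \cdot Dw = -qu_+ \text{ in } \Omega, \qquad w = 0 \text{ for } x_3 \geq c.
\end{equation}
Indeed, then $q_{1,-}w = 0$, so $(u_+, u_- + w)$ solves the system for $V_2$ and has the same data as $u$. The reverse inclusion follows by exchanging the two potentials. By linearity, we may replace $q$ in \eqref{correction} by $x^\alpha f(x_3)$.

Choose $F \in C^\infty(\mR)$ supported in $(-\infty,c]$ with $F^{(\abs{\alpha})} = f$. For $x \in \Omega$ and $\omega \in \mR^3$ near $e_3$, put
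\begin{equation*}
w_\omega(x) = i\int_0^\infty F(\omega \cdot x + t\abs{\omega}^2)(\sigma \cdot \omega)u_+(x + 2t\omega) \,dt.
\end{equation*}
On the support of the integrand $\omega \cdot x + t\abs{\omega}^2 \leq c$, and so
\begin{equation*}
\abs{x + 2t\omega}^2 \leq \abs{x}^2 - 4\abs{c}t, \qquad \omega \cdot (x + 2t\omega) \leq 2c + \abs{\omega}.
\end{equation*}
Since $2c + 1 < b$, the point $x + 2t\omega$ lies in $\Omega_b$, at distance at least $t/C$ from its boundary. Also $t \leq C$. Thus $w_\omega(x)$ is smooth in $(\omega,x)$. We have $(\sigma \cdot \nabla)(\sigma \cdot \omega)u_+ = 2\omega \cdot \nabla u_+$ in $\Omega_b$, which gives
\begin{equation*}
\sigma \cdot Dw_\omega = \int_0^\infty \frac{d}{dt}\Big[ F(\omega \cdot x + t\abs{\omega}^2)u_+(x + 2t\omega) \Big] dt = -F(\omega \cdot x)u_+(x).
\end{equation*}
Hence $w = \partial_\omega^\alpha w_\omega|_{\omega = e_3}$ solves $\sigma \cdot Dw = -x^\alpha f(x_3)u_+$, and it vanishes for $x_3 \geq c$.

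The function $w$ is a finite sum of integrals
\begin{equation*}
\int_0^C m(x,t)\, t^{\abs{\beta}}(\partial^\beta u_+)(x + 2te_3) \,dt,
\end{equation*}
where $m$ is a smooth matrix supported in $\{ x_3 + t \leq c \}$. Since $u_+$ is harmonic in $\Omega_b$, the $H^1$ norm of $t^{\abs{\beta}}\partial^\beta u_+$ over the points at distance at least $t/C$ from $\partial\Omega_b$ is at most $C\norm{u_+}_{H^1(\Omega)}$. Minkowski's inequality shows that $w \in H^1(\Omega)^2$.
\end{proof}

In this example $\Gamma$ is a neighborhood of the front face for $x_0 = 2e_3$, and $V_1 - V_2$ vanishes on $\partial\Omega$ together with its first derivatives. So every assumption of \cite[Theorem 1.1]{st2} holds except for \eqref{hyp}.

\begin{thebibliography}{99}

\bibitem{bu} A.~L. Bukhgeim and G.~Uhlmann, \emph{Recovering a potential from partial Cauchy data}, Comm. PDE \textbf{27} (2002), 653--668.

\bibitem{calderon} A.~P. Calder\'on, \emph{On an inverse boundary value problem}, Seminar on Numerical Analysis and its Applications to Continuum Physics, Soc. Brasileira de Matem\'atica, Rio de Janeiro, 1980.

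\bibitem{cjlt} L.~Chen, Y.~Jiang, H.~Liu, and L.~Tao, \emph{Determining Schr\"odinger potentials on Riemannian manifolds}, preprint (2026), arXiv:2609.18711.

\bibitem{cost} F.~J. Chung, P.~Ola, M.~Salo, and L.~Tzou, \emph{Partial data inverse problems for Maxwell equations via Carleman estimates}, arXiv:1502.01618.

\bibitem{hormander} L.~H\"ormander, \emph{Linear partial differential operators}, Springer, 1963.

\bibitem{isakov} V.~Isakov, \emph{On uniqueness in the inverse conductivity problem with local data}, Inverse Probl. Imaging \textbf{1} (2007), 95--105.

\bibitem{ksu} C.~E. Kenig, J.~Sj\"ostrand, and G.~Uhlmann, \emph{The Calder\'on problem with partial data}, Ann. of Math. \textbf{165} (2007), 567--591.

\bibitem{kv} R.~Kohn and M.~Vogelius, \emph{Determining conductivity by boundary measurements}, Comm. Pure Appl. Math. \textbf{37} (1984), 289--298.

\bibitem{lax} P.~D. Lax, \emph{A stability theorem for solutions of abstract differential equations, and its application to the study of the local behavior of solutions of elliptic equations}, Comm. Pure Appl. Math. \textbf{9} (1956), 747--766.

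\bibitem{malgrange} B.~Malgrange, \emph{Existence et approximation des solutions des \'equations aux d\'eriv\'ees partielles et des \'equations de convolution}, Ann. Inst. Fourier \textbf{6} (1956), 271--355.

\bibitem{nt} G.~Nakamura and T.~Tsuchida, \emph{Uniqueness for an inverse boundary value problem for Dirac operators}, Comm. PDE \textbf{25} (2000), 1327--1369.

\bibitem{oai1} OpenAI, \emph{Smooth anisotropic uniqueness in the Calder\'on problem from one boundary patch}, preprint (September 2026), github.com/openai/math.

\bibitem{oai2} OpenAI, \emph{Determination of a metric and a unitary connection from one boundary patch}, preprint (October 2026), github.com/openai/math.

\bibitem{obv} T.~Ourmi\`eres-Bonafos and L.~Vega, \emph{A strategy for self-adjointness of Dirac operators: applications to the MIT bag model and $\delta$-shell interactions}, Publ. Mat. \textbf{62} (2018), 397--437.

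\bibitem{psu} G.~P. Paternain, M.~Salo, and G.~Uhlmann, \emph{Invariant distributions, Beurling transforms and tensor tomography in higher dimensions}, Math. Ann. \textbf{363} (2015), 305--362.

\bibitem{st1} M.~Salo and L.~Tzou, \emph{Carleman estimates and inverse problems for Dirac operators}, Math. Ann. \textbf{344} (2009), 161--184.

\bibitem{st2} M.~Salo and L.~Tzou, \emph{Inverse problems with partial data for a Dirac system: a Carleman estimate approach}, Adv. Math. \textbf{225} (2010), 487--513, arXiv:0902.3383.

\bibitem{su} J.~Sylvester and G.~Uhlmann, \emph{A global uniqueness theorem for an inverse boundary value problem}, Ann. of Math. \textbf{125} (1987), 153--169.

\bibitem{uw} G.~Uhlmann and Y.~Wang, \emph{The partial data Calder\'on problem in dimension three}, preprint (2026), arXiv:2606.10247.

\bibitem{valero} C.~Valero, \emph{The Calder\'on problem for harmonic spinors}, preprint (2026), arXiv:2610.03116.

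\end{thebibliography}

\end{document}
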